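# The size of semidefinite stability certificates for switching systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a constant factor in the exponent, how large a semidefinite Lyapunov certificate for a discrete-time linear switching system must be. A certificate may use any path-complete graph, and at each node any norm described by a linear matrix inequality (LMI) with auxiliary variables. It may be tailored to the system. Consider $m$ matrices of dimension $n$ with joint spectral radius at most $e^{-\epsilon}$, and let $d=(\ln m)/\epsilon$. For $\epsilon\le1$ and $d$ between an absolute constant and $n$, the worst-case size of the smallest certificate is $(en/d)^{\Theta(d)}$. For switching constrained by a fixed automaton of entropy $h>0$, it is $n^{\Theta(h/\epsilon)}$. The lower bounds are unconditional, and they show that the sum-of-squares method is optimal, up to a polynomial, among all these certificates. In particular, some sets of $n$ matrices with joint spectral radius at most $1/2$ have no certificate of polynomial size.

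## 1 Introduction

This paper is about the cost of proving that a switching system is stable. An example shows what is at stake.

A plant with 100 states switches arbitrarily between two modes, $x_{t+1}=A_{\sigma(t)}x_t$, and its trajectories decay at least like $e^{-t/100}$. We want a Lyapunov function for it. A quadratic one exists for the products of length 231, but there are $2^{231}$ such products. A sum-of-squares one exists in degree 70, but its Gram matrix has more than $10^{32}$ rows. Both constructions are generic. One may hope that a better template, a better graph, or a few well-chosen auxiliary variables would always give a much shorter proof. We show that, asymptotically, this hope is false.

Let $\Sigma=(A_1,\dots,A_m)$ be real $n\times n$ matrices. Let $\mathbf G(V,E)$ be an *automaton*, that is, a strongly connected directed graph with edges labelled in $\{1,\dots,m\}$. A word is *accepted* by a labelled graph if it can be read along a path. The system $S(\mathbf G,\Sigma)$ switches along accepted words. It is stable exactly when its *constrained joint spectral radius* (CJSR)

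$$\hat\rho(S)=\lim_{t\to\infty}\max\{\|A_w\|^{1/t}: w\text{ is accepted and has length }t\}$$

is less than one [9]. The *entropy* $h$ of $\mathbf G$ is the limit of $\frac1t\ln$ of the number of accepted words of length $t$. Under arbitrary switching $h=\ln m$, and the CJSR is the joint spectral radius (JSR) $\hat\rho(\Sigma)$. We say that a system has *margin* $\epsilon$ if $\hat\rho\le e^{-\epsilon}$.

Upper bounds on the cost of a certificate are well understood. Blondel and Nesterov [7] approximate the JSR within a factor $e^\epsilon$ in time $n^{O((\ln m)/\epsilon)}$. Parrilo and Jadbabaie [19] obtain guarantees for sums of squares (SOS), and Ahmadi et al. [2] for path-complete graphs. Philippe, Essick, Dullerud and Jungers [20] introduced multinorms for constrained systems. They proved guarantees for three hierarchies: the $T$-product lift, the SOS lift, and the path-dependent functions of [13]. Legat, Parrilo and Jungers [15] replaced $\ln m$ by an entropy. All these guarantees require a size exponential in $1/\epsilon$.

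Lower bounds are much weaker. Ando and Shih [4] showed that one ellipsoid can lose a factor $\sqrt n$. Ahmadi and Jungers [1] asked how the complexity of a Lyapunov function depends on $n$ and $m$. They proved that it is unbounded for polynomial, polytopic and piecewise quadratic functions when the margin tends to zero. Approximating the JSR is NP-hard when the accuracy is part of the input [22]. None of these results excludes LMI certificates of polynomial size at a fixed margin.

Our main result, Theorem 2.3, gives matching bounds for all such certificates at once. It yields the following worst-case sizes.

| Systems in dimension $n$ | Size of the smallest certificate |
|---|---|
| Two modes, small fixed margin $\epsilon$ | $n^{\Theta(1/\epsilon)}$ |
| Two modes, margin $1/n$ | $2^{\Theta(n)}$ |
| $n$ modes, $\hat\rho\le 1/2$ | $n^{\Theta(\log n)}$ |
| Fixed automaton of entropy $h>0$, small fixed margin $\epsilon$ | $n^{\Theta(h/\epsilon)}$ |

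The proof uses the theory of semidefinite lifts [10]. The first superpolynomial lower bounds for explicit polytopes are due to Lee, Raghavendra and Steurer [14]. Exponential bounds were obtained recently for the matching polytope [18] and, by Kothari and Lin [11], for constraint satisfaction problems. The argument of [11] factorizes a positive semidefinite factor after adding noise to it, and controls the high-degree part. We use the same general strategy and claim no priority for it. The factorization we need is proved in the Annex.

Switching systems impose three further requirements. The margin accumulates along a trajectory, so the hard convex set must be generated by short words. The bound must survive an approximation factor as large as a power of $n$. Finally, a path-complete graph can distribute the words among its nodes, so the bound must hold on small subsets of words. Theorem 3.4 meets all three.

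The paper is organized as follows. Section 2 defines the certificates, proves the upper bound and states the main result. Section 3 bounds the size of LMIs that separate two pseudorandom sign vectors. Section 4 builds the hard systems, and adds a conditional bound on the running time of arbitrary algorithms.

**Notations.** For $w=\sigma_1\cdots\sigma_t$ we write $|w|=t$ and $A_w=A_{\sigma_t}\cdots A_{\sigma_1}$. The empty product is the identity. For matrices, $\langle X,Y\rangle=\operatorname{tr}X^\top Y$, and $\|X\|_p$ is the Schatten $p$-norm, so $\|X\|_\infty$ is the spectral norm. The Euclidean norm of a vector is $|x|$. For $z\in\{\pm1\}^\nu$ and $I\subseteq\{1,\dots,\nu\}$, we let $z_I=\prod_{i\in I}z_i$. The symbol $\mathbb E_z$ denotes the uniform average over $z$.

## 2 Semidefinite Lyapunov functions for switching systems

A set $K\subseteq\mathbb R^n$ has an *LMI description of size* $r\ge1$ if

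$$K=\{\pi(\omega):\ \omega\in\mathcal U,\ \Phi(\omega)\succeq0\}.$$

Here $\mathcal U$ is a finite-dimensional affine space, $\pi$ is affine, and $\Phi$ is an affine map into the symmetric $r\times r$ matrices. Auxiliary variables and linear equations are free. In particular, intersecting $K$ with a subspace does not increase the size.

**Definition 1 (Semidefinite multinorm).** A *semidefinite multinorm* for $S(\mathbf G,\Sigma)$ consists of

1. a finite labelled graph $\mathbf G'(V',E')$ that accepts every word accepted by $\mathbf G$;
2. for each $v\in V'$, a norm $|\cdot|_v$ whose unit ball has an LMI description of size $r_v$.

Its *size* is $\sum_v r_v$. Its *value* is the least $\gamma\ge0$ such that $|A_\sigma x|_{v'}\le\gamma|x|_v$ for all $x$ and all edges $(v,v',\sigma)\in E'$.

As in [20], the value is an upper bound on $\hat\rho(S)$, so a value below one proves stability. By homogeneity, certifying every system of margin $\epsilon$ amounts to estimating the CJSR within a factor $e^\epsilon$. We do not require that the norms can be found efficiently, or even that the edge inequalities can be checked efficiently.

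**Example 1.** An ellipsoid has a description of size $n+1$, so quadratic path-complete and path-dependent Lyapunov functions are covered. So are polytopes given by vertices or by facets, maxima of quadratic functions, and minima of quadratic functions (take the convex hull of the sublevel set).

Edges labelled by words, as in the $T$-product lift, can be subdivided. Suppose that at an intermediate node the suffix $w$ remains to be read before reaching $v'$. Use there the unit ball $\{x:|A_wx|_{v'}\le\gamma^{|w|},\ |x|\le a\}$, with radii $a$ that are large and increase fast enough along the edge. It has size $r_{v'}+n+1$.

SOS Lyapunov functions need not be convex, but they are covered as well. We use the moment relaxation of their sublevel sets [12].

**Lemma 2.1.** *Let $p_v$, $v\in V'$, be forms of degree $2j$, and let $a,\gamma>0$. Suppose that $p_v(x)-a|x|^{2j}$ is SOS for each node, and that $\gamma^{2j}p_v(x)-p_{v'}(A_\sigma x)$ is SOS for each edge $(v,v',\sigma)$. Then there is a semidefinite multinorm on $\mathbf G'$ with value at most $\gamma$ and with $r_v=\binom{n+j}{j}+1$.*

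**Proof.** Consider the linear functionals $\mathcal E$ on polynomials of degree at most $2j$ that are nonnegative on squares and satisfy $\mathcal E(1)=1$ and $\mathcal E(p_v)\le1$. Let $K_v$ be the set of the vectors $(\mathcal E(x_1),\dots,\mathcal E(x_n))$. The moment matrix and the scalar inequality give an LMI description of the stated size.

The set $K_v$ is convex and symmetric. Point evaluations show that it contains the neighbourhood $\{p_v\le1\}$ of the origin. For $i\le j$, the polynomial $1+t^j-t^i$ is nonnegative on $[0,\infty)$. It therefore equals $s_0(t)+ts_1(t)$ with $s_0,s_1$ SOS and both terms of degree at most $j$. Substituting $t=|x|^2$ gives $\mathcal E(|x|^{2i})\le1+1/a$. The moment matrices thus form a compact set, and $K_v$ is the unit ball of a norm.

If $\mathcal E$ is feasible at $v$, then $p\mapsto\mathcal E(p(A_\sigma x/\gamma))$ is feasible at $v'$. Hence $A_\sigma K_v\subseteq\gamma K_{v'}$. ∎

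The next bound is essentially that of [19, 15].

**Proposition 2.2.** *Let $S(\mathbf G,\Sigma)$ have margin $\epsilon$, and let $j$ be an integer with $2j\epsilon>h$. Then $S$ has a semidefinite multinorm of value less than one and size $|V|\big(\binom{n+j}{j}+1\big)$.*

**Proof.** Choose $0<\gamma<1$ with $\gamma^{2j}>e^{h-2j\epsilon}$. Define

$$p_v(x)=\sum_w\gamma^{-2j|w|}\,|A_wx|^{2j},$$

where $w$ ranges over the distinct words that can be read from $v$, including the empty word. The series converges by the choice of $\gamma$. For an edge $(v,v',\sigma)$, the form $\gamma^{-2j}p_{v'}(A_\sigma x)$ is a subseries of $p_v(x)$. Since the SOS cone is closed, Lemma 2.1 applies with $a=1$. ∎

Our main result says that no semidefinite multinorm does substantially better.

**Theorem 2.3.** *There are absolute constants $c,C>0$ with the following property. Let $m\ge2$, $\epsilon>0$ and $d=(\ln m)/\epsilon$, and assume*

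$$C\le d\le n,\qquad \epsilon\le1+\tfrac1{200}\ln(n/d).$$

*Under arbitrary switching:*

1. *Every $m$-tuple of $n\times n$ matrices with $\hat\rho\le e^{-\epsilon}$ has a semidefinite multinorm of value less than one and size at most $(en/d)^{2d}$.*
2. *Some $m$-tuple of $n\times n$ matrices with $\hat\rho\le e^{-\epsilon}$ has no semidefinite multinorm of value at most one and size less than $(en/d)^{cd}$.*

Part 1 follows from Proposition 2.2 with $j=\lfloor d/2\rfloor+1\le d$, because $\binom{n+j}{j}+1\le(2en/d)^d+1\le(en/d)^{2d}$. Part 2 is proved in Section 4. Some upper limit on $\epsilon$ is necessary, since one ellipsoid suffices when $e^\epsilon>\sqrt n$ [4].

## 3 Lower bounds on LMI descriptions

We show that a convex set with a small LMI description cannot contain many values of one pseudorandom sign vector while being almost orthogonal to many values of another.

### 3.1 Factorizing a noisy matrix function

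For a function $N(z)=\sum_I N_Iz_I$ on $\{\pm1\}^\nu$, the noise operator is $U_\mu N(z)=\sum_I\mu^{|I|}N_Iz_I$. For $0\le\mu\le1$ it is a self-adjoint averaging operator. The following result is proved in the Annex.

**Theorem 3.1.** *Let $p\ge2$, $q=p/(p-1)$, $0<s\le1$ and $0\le\mu\le s/\sqrt p$. Let $N$ map $\{\pm1\}^\nu$ to the positive semidefinite $r\times r$ matrices. There is a matrix $Z\succeq0$, with $r\times r$ blocks $Z_{I,J}$ indexed by subsets of $\{1,\dots,\nu\}$, such that*

$$U_\mu N(z)=\sum_{I,J}s^{|I|+|J|}z_Iz_JZ_{I,J}\quad\text{for all }z,\qquad \operatorname{tr}Z^q\le\mathbb E_z\operatorname{tr}N(z)^q.$$

Thus $U_\mu N$ is a sum of squares in which the terms of high degree are exponentially damped.

### 3.2 An almost positive functional

For the rest of this section, fix integers $\nu$ and $\ell$ such that

$$\ell\ge24,\qquad \theta:=\Big(\frac{\ell}{e\nu}\Big)^{1/16}\le2^{-48},\tag{1}$$

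and put $\tau_0=\theta^2/128$ and $\delta=\theta^{\ell/2}$.

A random vector $x\in\{\pm1\}^\nu$ is *$k$-wise uniform* if $\mathbb E\,x_I=0$ whenever $1\le|I|\le k$. Let $x$ and $y$ be $6\ell$-wise uniform, defined on finite probability spaces $\Omega_1$ and $\Omega_2$ respectively. We give $\Omega_1\times\Omega_2$ the product measure. The functions $x_I$ with $|I|\le3\ell$ are orthonormal, and so are the corresponding $y_I$.

For a function $F$ on $\Omega_1\times\Omega_2$, define

$$c_j(F)=\sum_{|I|=j}\mathbb E[F\,x_Iy_I],\qquad \mathcal L_\tau(F)=\sum_{j=0}^{2\ell}\tau^jc_j(F).$$

This is a truncated noise kernel, in the spirit of pseudo-calibration [5]. It imitates an expectation under which $x$ and $y$ have correlation $\tau$. The next lemma shows that small positive semidefinite factors cannot detect the imitation.

**Lemma 3.2.** *Let $P$ on $\Omega_1$ and $Q$ on $\Omega_2$ take positive semidefinite $r\times r$ values, with $\operatorname{tr}P\le\alpha$ and $\operatorname{tr}Q\le\beta$. Then*

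$$\mathcal L_\tau(\langle P,Q\rangle)\ge-4\sqrt r\,\alpha\beta\delta\qquad\text{for }0\le\tau\le\tau_0 .$$

**Proof.** Take $p=32$, $q=32/31$, $s=\theta/2$ and $\mu=\sqrt\tau$, so that $\mu\le s/\sqrt p$. Let $P_I=\mathbb E[Px_I]$ for $|I|\le2\ell$, and $P_I=0$ otherwise. Define $\tilde P(z)=\sum_IP_Iz_I$ on the whole cube, and define $\tilde Q$ in the same way. Bessel's inequality gives $\mathbb E_z\|\tilde P\|_2^2\le\alpha^2$ and $\mathbb E_z\|\tilde Q\|_2^2\le\beta^2$. Moreover,

$$\mathcal L_\tau(\langle P,Q\rangle)=\mathbb E_z\langle U_\mu\tilde P,U_\mu\tilde Q\rangle.\tag{2}$$

We will show that the negative part of $U_\mu\tilde P$ is small.

Let $H$ be the block matrix with blocks $H_{I,J}=P_{I\triangle J}=\mathbb E_z[\tilde Pz_Iz_J]$. Let $\Gamma_a$ multiply block $I$ by $a^{|I|}$, and let $\Pi$ project onto the blocks with $|I|\le\ell$. Put $W=\Gamma_sH\Gamma_s$. For $|I|,|J|\le\ell$ we have $H_{I,J}=\mathbb E[Px_Ix_J]$. Therefore $\Pi W\Pi\succeq0$.

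Next, identify a block vector $(f_I)$ with the function $f(z)=\sum_If_Iz_I\in\mathbb R^r$. We have $|U_{1/2}f|\le U_{1/2}|f|$ pointwise. Bonami's inequality $\mathbb E_z(U_{1/2}g)^4\le(\mathbb E_zg^2)^2$ [17, Chapter 9] and Cauchy–Schwarz give

$$\big|\mathbb E_z[(U_{1/2}f)^\top\tilde P\,(U_{1/2}f)]\big|\le\alpha\,\big(\mathbb E_z|U_{1/2}f|^4\big)^{1/2}\le\alpha\,\mathbb E_z|f|^2 .$$

This says that $\|\Gamma_{1/2}H\Gamma_{1/2}\|_\infty\le\alpha$.

For $j>\ell$ we have $\binom\nu j\le(e\nu/\ell)^j=\theta^{-16j}$. With $\Pi^\perp=\mathrm{Id}-\Pi$, it follows that

$$\|\Pi^\perp\Gamma_\theta\|_p^p=r\sum_{j>\ell}\binom\nu j\theta^{32j}\le r\,\theta^{16\ell}=r\,\delta^p .$$

Now $W=\Gamma_\theta(\Gamma_{1/2}H\Gamma_{1/2})\Gamma_\theta$ and $W-\Pi W\Pi=\Pi^\perp W+\Pi W\Pi^\perp$. Hence

$$\|W-\Pi W\Pi\|_p\le2\alpha r^{1/p}\delta.\tag{3}$$

Write $U_\mu\tilde P=X_+-X_-$ for the decomposition into positive and negative parts, and let $\chi=\mathbb E_z\operatorname{tr}X_-^p$. Apply Theorem 3.1 to $N=X_-^{p-1}$. The resulting matrix $Z\succeq0$ satisfies $\|Z\|_q\le\chi^{1/q}$, and

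$$\chi=-\mathbb E_z\langle U_\mu\tilde P,N\rangle=-\mathbb E_z\langle\tilde P,U_\mu N\rangle=-\langle W,Z\rangle\le-\langle W-\Pi W\Pi,Z\rangle .$$

By Hölder's inequality and (3), $\chi^{1/p}\le2\alpha r^{1/p}\delta$. Since $\|X_-\|_2\le r^{1/2-1/p}\|X_-\|_p$, we obtain

$$\big(\mathbb E_z\|X_-\|_2^2\big)^{1/2}\le2\sqrt r\,\alpha\delta .$$

The same bound, with $\beta$ in place of $\alpha$, holds for the negative part of $U_\mu\tilde Q=Y_+-Y_-$. Finally, the integrand in (2) is at least $-\langle X_-,Y_+\rangle-\langle X_+,Y_-\rangle$. The $L^2$ norms of $X_+$ and $Y_+$ are at most $\alpha$ and $\beta$, so Cauchy–Schwarz concludes the proof. ∎

### 3.3 Separating two pseudorandom vectors

We need the factorization theorem for semidefinite lifts [10], with a normalization of the kind introduced in [8].

**Lemma 3.3.** *Let $K$ have an LMI description of size $r$. Let $\xi_i$ be finitely many points of $K$, and let $f_j$ be affine functions that are nonnegative on $K$, with $f_j(\xi_i)\le2$. There are matrices $P_i,Q_j\succeq0$, of a common size at most $r+1$, such that*

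$$f_j(\xi_i)=\langle P_i,Q_j\rangle,\qquad\operatorname{tr}P_i\le r+1,\qquad\operatorname{tr}Q_j\le2 .$$

**Proof.** Replace $\mathcal U$ by the affine hull of the feasible set, and let $\omega_0$ be a relative interior point of that set. The kernel of $\Phi(\omega_0)$ lies in the kernel of $\Phi(\omega)$ for every feasible $\omega$, hence for every $\omega\in\mathcal U$. After removing this common kernel, the LMI is strictly feasible. Semidefinite duality then gives $Q_j'\succeq0$ and $a_j\ge0$ with

$$f_j(\pi(\omega))=\langle\Phi(\omega),Q_j'\rangle+a_j\quad\text{on }\mathcal U.$$

Choose feasible $\omega_i$ with $\pi(\omega_i)=\xi_i$, and set $P_i=\Phi(\omega_i)\oplus1$ and $Q_j=Q_j'\oplus a_j$.

Compress all these matrices to the sum of the ranges of the $P_i$. Let $P_*\succ0$ maximize the determinant on the convex hull of the $P_i$. First-order optimality gives $\operatorname{tr}P_*^{-1}P_i\le r+1$, and convexity gives $\langle P_*,Q_j\rangle\le2$. Now replace $P_i$ by $P_*^{-1/2}P_iP_*^{-1/2}$ and $Q_j$ by $P_*^{1/2}Q_jP_*^{1/2}$. ∎

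**Theorem 3.4.** *Let $K\subseteq\mathbb R^\nu$ have an LMI description of size $r$. Let $\mathcal A\subseteq\Omega_1$ and $\mathcal B\subseteq\Omega_2$ be events such that*

$$x\in K\ \text{ on }\mathcal A,\qquad |y^\top\xi|\le\theta^3\nu\ \text{ for all }\xi\in K\ \text{ on }\mathcal B.$$

*Then $\Pr(\mathcal A)\Pr(\mathcal B)\le(2r)^{3/2}\,\theta^{\ell/4}$.*

**Proof.** We may assume that both events are nonempty. Put $\bar r=2r$, $\eta=\theta^3$, $D=2\ell$ and $F=1_{\mathcal A}1_{\mathcal B}$. Write $c_j=c_j(F)$ and $\varphi(\tau)=\mathcal L_\tau(F)$. Then $\varphi$ is a polynomial of degree at most $D$, and $\varphi(0)=\Pr(\mathcal A)\Pr(\mathcal B)$. We will show that $\varphi$ is tiny on an interval, and extrapolate to $0$.

By Cauchy–Schwarz and Bessel's inequality, $\sum_{j\le D+1}|c_j|\le1$. Hence $|\varphi|\le1$ on $[0,1]$. Lemma 3.2 with scalar factors gives

$$\varphi\ge-4\delta\quad\text{on }[0,\tau_0].\tag{4}$$

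Apply Lemma 3.3 to the values of $x$ on $\mathcal A$ and to the functions $\xi\mapsto1-y^\top\xi/(\eta\nu)$ on $\mathcal B$. Extend the factors by zero outside these events. Lemma 3.2 then gives, for $0\le\tau\le\tau_0$,

$$\varphi(\tau)-\frac{1}{\eta\nu}\mathcal L_\tau(F\,x^\top y)\ge-8\bar r^{3/2}\delta.\tag{5}$$

The functions $\psi_j=\sum_{|I|=j}x_Iy_I$, with $\psi_{-1}=0$, satisfy

$$(x^\top y)\,\psi_j=(j+1)\psi_{j+1}+(\nu-j+1)\psi_{j-1}.$$

Multiplying by $\tau^jF$, taking expectations and summing over $j\le D$, we get

$$\mathcal L_\tau(F\,x^\top y)=(1-\tau^2)\varphi'+\nu\tau\varphi+(D+1)\tau^Dc_{D+1}-(\nu-D)\tau^{D+1}c_D .$$

The last two terms together have modulus at most $(\nu+1)\tau^D\le2\nu\delta$. Since $8\eta\le1$, inequality (5) yields

$$(1-\tau^2)\varphi'(\tau)\le-\nu(\tau-\eta)\varphi(\tau)+3\nu\bar r^{3/2}\delta.\tag{6}$$

Let $B=48\bar r^{3/2}\delta/\tau_0$. On $[\tau_0/4,\tau_0]$ we have $\tau-\eta\ge\tau_0/8$. At any point of this interval where $\varphi\ge B$, inequality (6) therefore gives $\varphi'\le-\nu\tau_0\varphi/16<0$.

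Suppose that $\varphi(\tau_1)>B$ for some $\tau_1\in[\tau_0/2,\tau_0]$. As $\varphi$ cannot cross the level $B$ upwards, it exceeds $B$ on all of $[\tau_0/4,\tau_1]$. Integrating the differential inequality gives

$$\varphi(\tau_1)\le\exp\Big(-\frac{\nu\tau_0^2}{64}\Big)=\exp\Big(-\frac{\ell\,\theta^{-12}}{2^{20}e}\Big)\le\delta\le B,$$

a contradiction. Together with (4), this proves $|\varphi|\le B$ on $[\tau_0/2,\tau_0]$.

The affine map taking this interval to $[-1,1]$ takes $0$ to $-3$. By the extremal property of Chebyshev polynomials, $|\varphi(0)|\le(3+\sqrt8)^DB$. Hence

$$\varphi(0)\le36^\ell\cdot6144\,\theta^{-2}\,\bar r^{3/2}\,\theta^{\ell/2}.$$

By (1), $36^\ell\le\theta^{-\ell/8}$ and $6144\,\theta^{-2}\le\theta^{-3}\le\theta^{-\ell/8}$. The theorem follows. ∎

## 4 Systems without small certificates

### 4.1 A signed shift register

The hard systems are shift registers. The switching signal flips the signs of the stored entries, and one extra mode reads the register and resets it. Short words then produce both vectors of Theorem 3.4: one as a state, the other as a linear test on the state.

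**Proposition 4.1.** *Let $\nu,\ell$ satisfy (1), and put $\lambda=\ln(e\nu/\ell)$. Let $m\ge3$ and*

$$0<\epsilon\le\min\Big\{\frac\lambda{100},\ \frac{\ln m}{600\,\ell}\Big\}.$$

*There is an $m$-tuple of $2\nu\times2\nu$ matrices with JSR at most $e^{-\epsilon}$ for which every semidefinite multinorm of value at most one has size at least $\frac12e^{\ell\lambda/160}$.*

**Proof.** *Parameters.* Note that $\lambda=16\ln(1/\theta)\ge532$. Let $M=2^b$ be the largest power of two not exceeding $\min\{m-1,e^{6\ell\lambda}\}$. Then $\ln M\ge\min\{\frac12\ln m,\,3\ell\lambda\}$. Put

$$T=\lceil6\ell\lambda/\ln M\rceil,\qquad L=2T+1.$$

We have $T\le12\ell\lambda/\ln M$, and consequently

$$2T\le\nu,\qquad L\ln M\le36\ell\lambda,\qquad\epsilon L\le\max\Big\{\frac{72\epsilon\ell\lambda}{\ln m},12\epsilon\Big\}\le\frac\lambda8.\tag{7}$$

*The shift modes.* Let $\mathbf e_1,\dots,\mathbf e_{2\nu}$ be the canonical basis, and let $\mathbf u=\mathbf e_1+\dots+\mathbf e_\nu$. Given $g_1,\dots,g_{2\nu}\in\mathbb F_2^b$, define for each $\sigma\in\mathbb F_2^b$

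$$A_\sigma\mathbf e_i=(-1)^{\sigma\cdot g_i}\,\mathbf e_{i+1}\quad(i<2\nu),\qquad A_\sigma\mathbf e_{2\nu}=0 .$$

For a word $w$ of length $T$ and $i\le\nu$, define signs $x_i(w)$ and $x_i'(w)$ by

$$A_w\mathbf e_i=x_i(w)\,\mathbf e_{i+T},\qquad A_w\mathbf e_{i+T}=x'_i(w)\,\mathbf e_{i+2T}.$$

We claim that the $g_i$ can be chosen so that $x(w)$ and $x'(w)$ are both $6\ell$-wise uniform when $w$ is uniform. For $w=\sigma_1\cdots\sigma_T$,

$$x_I(w)=(-1)^{\sum_t\sigma_t\cdot a_t},\qquad a_t=\sum_{i\in I}g_{i+t-1}.$$

This has mean zero unless $a_1=\dots=a_T=0$. Choose the $g_i$ independently and uniformly, and let $I$ be nonempty. Each $a_t$ contains the term $g_{\max I+t-1}$, which appears in no earlier sum. So the exceptional event has probability $M^{-T}\le e^{-6\ell\lambda}$. The same holds for $x'$. There are at most $(e\nu/6\ell)^{6\ell}=6^{-6\ell}e^{6\ell\lambda}$ sets with $|I|\le6\ell$, and a union bound proves the claim. Fix such a choice.

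*The reset mode.* For any word $w$, the vector $A_w\mathbf u$ has at most $\nu$ nonzero entries, all equal to $\pm1$. Let $f\in\{\pm1\}^{2\nu}$ be uniform. By Hoeffding's inequality, $|f^\top A_w\mathbf u|^2>2\nu(|w|+1)\ln(4M)$ has probability at most $2(4M)^{-|w|-1}$. The sum of these bounds over all words is $2/(3M)<1$. Since $4M\le M^3$, we can fix $f$ with

$$|f^\top A_w\mathbf u|^2\le6\nu(|w|+1)\ln M\quad\text{for every word }w.$$

Put $\Lambda=(6\nu L\ln M)^{1/2}$ and $R=\mathbf uf^\top/\Lambda$.

*Stability.* For a word $w$ in the shift modes, $\|A_w\|_\infty\le1$ and $RA_wR=\kappa_wR$, where

$$|\kappa_w|\le\sqrt{(|w|+1)/L}\le e^{(|w|+1)/L}.$$

Every product of $t$ matrices from $\{A_\sigma\}\cup\{R\}$ therefore has norm at most $\max\{1,\|R\|_\infty\}\,e^{t/L}$. Let $\gamma=e^{\epsilon+1/L}$. Our tuple consists of the matrices $A_\sigma/\gamma$ and $R/\gamma$, completed by zero matrices. Its JSR is at most $e^{-\epsilon}$.

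*The lower bound.* Take a semidefinite multinorm of value at most one for this tuple, on a graph $\mathbf G'(V',E')$, and let $\mathcal S$ be its size. For the unscaled matrices it has value at most $\gamma$.

Let $w,w'$ be independent uniform words of length $T$ in the shift modes. Put $x=x(w)$, and define $y$ by

$$y_i=f^\top A_{w'}\mathbf e_{i+T}=f_{i+2T}\,x_i'(w').$$

Both vectors are $6\ell$-wise uniform. For $v,v_0\in V'$, let

$$K_{v,v_0}=\Big\{\xi\in\mathbb R^\nu:\ \Big|\sum_i\xi_i\mathbf e_{i+T}\Big|_v\le\gamma^T|\mathbf u|_{v_0}\Big\}.$$

This is a scaled section of a unit ball, so it has an LMI description of size $r_v$. We claim that for every pair $(w,w')$ there is a pair $(v,v_0)$ such that

$$x\in K_{v,v_0},\qquad|y^\top\xi|\le\theta^3\nu\ \text{ for all }\xi\in K_{v,v_0}.\tag{8}$$

Consider the word consisting of $w$, then $w'$, then the reset mode. Repeat it $|V'|$ times, and take a path of $\mathbf G'$ carrying the result. Among the $|V'|+1$ nodes that delimit the periods, two coincide. Hence some period goes from a node $v_0$ to a node $v_1$ with $|\mathbf u|_{v_1}\ge|\mathbf u|_{v_0}$. Let $v$ be the node reached after $w$ in this period.

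The edge inequalities give $|A_w\mathbf u|_v\le\gamma^T|\mathbf u|_{v_0}$, which means $x\in K_{v,v_0}$. For $\xi\in K_{v,v_0}$ they also give

$$\frac{|y^\top\xi|}{\Lambda}\,|\mathbf u|_{v_1}=\Big|RA_{w'}\sum_i\xi_i\mathbf e_{i+T}\Big|_{v_1}\le\gamma^{L}|\mathbf u|_{v_0}.$$

So $|y^\top\xi|\le\Lambda\gamma^L$. By (7), and since $e^{\lambda/8}=\theta^{-2}$ and $\ell/\nu=e\theta^{16}$,

$$\frac{\Lambda\gamma^L}{\nu}\le e\,\theta^{-2}\Big(\frac{216\,\ell\lambda}{\nu}\Big)^{1/2}=e\,(216e\lambda)^{1/2}\,\theta^6\le\theta^3 .$$

This proves the claim.

For fixed $(v,v_0)$, the first condition in (8) depends only on $w$ and the second only on $w'$. Theorem 3.4 and a union bound give

$$1\le|V'|\sum_{v}(2r_v)^{3/2}\theta^{\ell/4}\le(2\mathcal S)^{5/2}\theta^{\ell/4}.$$

Therefore $\mathcal S\ge\frac12\theta^{-\ell/10}=\frac12e^{\ell\lambda/160}$. ∎

### 4.2 Pairs of matrices and constrained switching

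To pass to two modes, or to a given automaton, we encode modes by words.

**Lemma 4.2.** *Let $\mathcal W$ be a set of words of a common length $t\ge1$, all of whose concatenations are accepted by $\mathbf G$. Let $k$ be the number of proper prefixes of these words, including the empty one. Let $\Sigma'=(B_w)_{w\in\mathcal W}$ be $n'\times n'$ matrices, and let $n\ge kn'$. There is a tuple $\Sigma$ of $n\times n$ matrices with $\hat\rho(S(\mathbf G,\Sigma))\le\hat\rho(\Sigma')^{1/t}$ and with the following property. Every semidefinite multinorm of value at most one for $S(\mathbf G,\Sigma)$ yields one of value at most one, and of the same size, for $\Sigma'$ under arbitrary switching.*

**Proof.** Take one copy of $\mathbb R^{n'}$ for each proper prefix. On the copy indexed by $a$, the matrix $A_\sigma$ acts as follows.

- If $a\sigma$ is a proper prefix, it maps identically onto the copy $a\sigma$.
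- If $a\sigma\in\mathcal W$, it maps by $B_{a\sigma}$ into the copy of the empty word.
- Otherwise it is zero.

It is also zero on the remaining $n-kn'$ coordinates. On each copy, a product of length $j$ is either zero or a product of $\lfloor j/t\rfloor$ or $\lfloor j/t\rfloor+1$ matrices of $\Sigma'$. This gives the bound on the CJSR.

Given a multinorm, keep its nodes and restrict its norms to the copy of the empty word. Put an edge labelled $w\in\mathcal W$ from $v$ to $v'$ whenever the old graph has a path from $v$ to $v'$ carrying $w$. The new graph accepts every sequence over $\mathcal W$, and $A_w$ acts as $B_w$ on that copy. ∎

**Proof of Theorem 2.3, part 2.** Take $C=2^{780}$, $\nu=\lfloor n/6\rfloor$ and $\ell=\lfloor2^{-770}d\rfloor$. Then $\ell\ge\max\{1024,\,2^{-771}d\}$ and $e\nu/\ell\ge2^{768}n/d$. Thus (1) holds, and $\lambda\ge532+\ln(n/d)$. The hypotheses give $2\epsilon\le\lambda/100$ and $\epsilon\le(\ln m)/(600\ell)$.

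If $m\ge3$, apply Proposition 4.1, and pad the matrices with zeros (Lemma 4.2 with $t=1$). If $m=2$, apply Proposition 4.1 with four modes and margin $2\epsilon$. Then apply Lemma 4.2 to the four words of length two, for which $k=3$.

In both cases, every semidefinite multinorm of value at most one has size at least

$$\tfrac12e^{\ell\lambda/160}\ge e^{\ell\lambda/200}\ge(en/d)^{cd},\qquad c=2^{-779}.\qquad∎$$

**Corollary 4.3.** *Fix an automaton $\mathbf G$ of entropy $h>0$, and fix $0<\epsilon\le h/(2C)$. For all sufficiently large $n$:*

1. *Every $n$-dimensional system on $\mathbf G$ with margin $\epsilon$ has a semidefinite multinorm of value less than one and size at most $n^{h/\epsilon}$.*
2. *Some $n$-dimensional system on $\mathbf G$ with margin $\epsilon$ has no semidefinite multinorm of value at most one and size less than $n^{ch/(3\epsilon)}$.*

**Proof.** Part 1 is Proposition 2.2 with $j=\lfloor h/(2\epsilon)\rfloor+1<h/\epsilon$.

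For part 2, submultiplicativity shows that at least $e^{ht_0}$ words of length $t_0$ are accepted. A fraction at least $|V|^{-2}$ of them can be read between one fixed pair of nodes. Append to these the label of a fixed return path. For large $t_0$, we obtain a set $\mathcal W$ of words of a common length $t$, all read along closed paths at one node, with $\ln|\mathcal W|\ge ht/2$. All concatenations are accepted, so also $\ln|\mathcal W|\le ht$.

Apply Theorem 2.3 with $|\mathcal W|$ modes, margin $t\epsilon$ and dimension $n'=\lfloor n/k\rfloor$. Here $d\in[h/(2\epsilon),h/\epsilon]$ does not depend on $n$, so the hypotheses hold for large $n$. Lemma 4.2 gives a system on $\mathbf G$ that requires size $(en'/d)^{cd}$. This exceeds $n^{ch/(3\epsilon)}$ for large $n$. ∎

The entropy, which enters the upper bound of [15], is therefore the right measure of difficulty for every automaton.

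### 4.3 Running time of arbitrary algorithms

An algorithm may estimate the JSR without producing a Lyapunov function. A related construction gives a conditional bound for such algorithms.

We use the Satisfiability Hypothesis of Stearns and Hunt [21]: for no $\eta>0$ can the satisfiability of CNF formulas of bit length $k$ be decided deterministically in time $O(2^{k^{1-\eta}})$. We do not use the Exponential Time Hypothesis, whose recent refutation is discussed in [16].

**Proposition 4.4.** *Assume the Satisfiability Hypothesis, and fix an integer $a\ge2$ and $0<\eta<1$. No deterministic algorithm with running time $\exp(O((\log n)^{2-\eta}))$ returns an estimate in $[\hat\rho,a\hat\rho]$ for every $n$-tuple of $n\times n$ rational matrices with entries of $O(\log n)$ bits.*

**Proof.** A CNF formula of bit length $k$ reduces to a formula with $g^2=O(k)$ clauses of three literals. Split the clauses into $g$ groups of $g$. A letter $\sigma\in\{1,\dots,7\}^g$ selects, for each clause of a group, one of the seven satisfying assignments to its three occurrences of variables. A word $w=\sigma_1\cdots\sigma_g$ thus assigns a value to every occurrence.

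Consistency of these values is a system of at most $3g^2$ linear equations over $\mathbb F_2$. It has the form $\sum_t\phi_t(\sigma_t)=0$, with $\phi_t(\sigma)\in\mathbb F_2^{3g^2}$.

Let $\beta=(2a)^{-g}$. By [3], one can construct in time polynomial in $g/\beta$ a list $\xi_1,\dots,\xi_\nu\in\mathbb F_2^{3g^2}$ such that $|\frac1\nu\sum_i(-1)^{\xi_i\cdot\phi}|\le\beta$ for every $\phi\ne0$. Take $g$ copies of $\mathbb R^\nu$, arranged in a cycle. Let $A_\sigma$ map copy $t$ to the next one by the diagonal matrix with entries $(-1)^{\xi_i\cdot\phi_t(\sigma)}$. For $t=g$, follow this by the averaging projector $\mathbf 1\mathbf 1^\top/\nu$. Since that projector has rank one,

$$\hat\rho^{\,g}=\max_w\Big|\frac1\nu\sum_i(-1)^{\xi_i\cdot\sum_t\phi_t(\sigma_t)}\Big| .$$

So $\hat\rho=1$ if the formula is satisfiable, and $\hat\rho\le1/(2a)$ otherwise. The dimension and the number of matrices are both $\exp(O(\sqrt k))$, and padding with zeros makes them equal. The supposed algorithm would decide satisfiability in time $\exp(O(k^{1-\eta/2}))$, contradicting the hypothesis. ∎

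Under this hypothesis, no constant-factor approximation of the JSR runs in polynomial time. The time $\exp(O(\log^2n))$ obtained from [7] is then essentially optimal.

## 5 Conclusion

We have identified the worst-case size of semidefinite Lyapunov certificates as $(en/d)^{\Theta(d)}$ with $d=(\ln m)/\epsilon$, and as $n^{\Theta(h/\epsilon)}$ on a fixed automaton. The growth of the hierarchies of [7, 19, 20] thus reflects a property of the systems themselves. No choice of graph, template or auxiliary variables removes it.

The results are asymptotic and concern the worst case. We have not optimized the constants, which are far too small to say anything at the dimensions met in practice. The best constant in the exponent remains to be found. The range $d>n$, which contains the case of fixed dimension and vanishing margin, is not covered by Theorem 2.3.

## Annex: Proof of Theorem 3.1

Note that $1<q\le2$. We use two standard facts about the function $t^{q-1}$ on $[0,\infty)$ [6, Chapter V]. It is operator monotone. It is also operator concave, so for $X\succeq0$ with upper left block $X_{11}$ we have $(X^{q-1})_{11}\preceq(X_{11})^{q-1}$.

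*A trace inequality.* For $a,b\ge0$,

$$a^q-b^q-qb^{q-1}(a-b)\ge(q-1)\,b^{q-1}(\sqrt a-\sqrt b)^2 .$$

This is clear for $b=0$. Otherwise, by homogeneity, take $b=1$ and $a=u^2$. The difference of the two sides is then $u\,[u^{2q-1}-1-(2q-1)(u-1)]$, which is nonnegative by Bernoulli's inequality.

Let $X,Y\succeq0$ have orthonormal eigenvectors $u_i$ and $v_j$. Apply the scalar inequality to the corresponding eigenvalues, multiply by $(u_i^\top v_j)^2$, and sum over $i,j$. This gives

$$\operatorname{tr}X^q-\operatorname{tr}Y^q-q\operatorname{tr}\big[Y^{q-1}(X-Y)\big]\ge(q-1)\operatorname{tr}\big[Y^{q-1}(X^{1/2}-Y^{1/2})^2\big]\ge0.\tag{9}$$

*One variable.* Let $\nu=1$ and $N_\pm=N(\pm1)$. Put

$$A=\frac{N_+^{1/2}+N_-^{1/2}}2,\qquad B=\frac{N_+^{1/2}-N_-^{1/2}}2,\qquad\bar N=A^2+B^2=\frac{N_++N_-}2 .$$

Then $U_\mu N(z)=\bar N+\mu z(AB+BA)$. With $\kappa=\mu/s$, define

$$C=\begin{pmatrix}A&\sqrt{1-\mu^2}\,B\\ \kappa B&0\end{pmatrix},\qquad Z=CC^\top .$$

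For $z=\pm1$,

$$\begin{pmatrix}\mathrm{Id}&sz\,\mathrm{Id}\end{pmatrix}Z\begin{pmatrix}\mathrm{Id}\\ sz\,\mathrm{Id}\end{pmatrix}=(A+\mu zB)^2+(1-\mu^2)B^2=U_\mu N(z).$$

This is the required representation. It remains to bound $\operatorname{tr}Z^q$.

Let $C_0$ be the first block row of $C$. Put $Y=C^\top C$ and $X=C_0^\top C_0$, so that $Y-X=\kappa^2B^2\oplus0$. The matrices $Y$ and $Z$ have the same spectrum. Also,

$$\operatorname{tr}X^q=\operatorname{tr}\big(A^2+(1-\mu^2)B^2\big)^q\le\operatorname{tr}\bar N^q .$$

Since $Y_{11}=A^2+\kappa^2B^2\preceq\bar N$, the two standard facts give $(Y^{q-1})_{11}\preceq\bar N^{q-1}$. The nonnegativity of the left side of (9) now yields

$$\operatorname{tr}Z^q\le\operatorname{tr}X^q+q\kappa^2\operatorname{tr}\big[(Y^{q-1})_{11}B^2\big]\le\operatorname{tr}\bar N^q+q\kappa^2\operatorname{tr}\big[\bar N^{q-1}B^2\big].\tag{10}$$

In the other direction, apply (9) with $X=N_\pm$ and $Y=\bar N$, and average over the sign. The linear terms cancel. The average of $(N_\pm^{1/2}-\bar N^{1/2})^2$ is $(A-\bar N^{1/2})^2+B^2\succeq B^2$. Therefore

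$$\mathbb E_z\operatorname{tr}N(z)^q\ge\operatorname{tr}\bar N^q+(q-1)\operatorname{tr}\big[\bar N^{q-1}B^2\big].\tag{11}$$

Since $q\kappa^2\le q/p=q-1$, inequalities (10) and (11) prove the theorem for $\nu=1$, for every matrix size.

*Several variables.* We argue by induction on $\nu$. For each value of $z_\nu$, apply the induction hypothesis to $N(\cdot,z_\nu)$. We obtain matrices $Z'(z_\nu)\succeq0$ of size $2^{\nu-1}r$, and the average of $\operatorname{tr}Z'(z_\nu)^q$ is at most $\mathbb E_z\operatorname{tr}N(z)^q$. Now apply the one-variable case to the function $z_\nu\mapsto Z'(z_\nu)$.

The noise operator is the composition of the noise operators of the individual coordinates, and the representation is linear in $Z'$. The resulting matrix $Z$ therefore represents $U_\mu N$ in the stated form, and $\operatorname{tr}Z^q\le\mathbb E_z\operatorname{tr}N(z)^q$. ∎
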